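\documentclass[11pt]{amsproc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\title{Symplectic Cohomology and Duality from the Cardy Condition Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\oc}{\mathcal{OC}}
\newcommand{\co}{\mathcal{CO}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Op}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Qbar}{\overline{\mathcal{Q}}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

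\begin{document}

\begin{abstract}
Ganatra proved that the symplectic cohomology of a non-degenerate Liouville
manifold is identified, by the open-closed and closed-open maps, with both the
Hochschild homology and the Hochschild cohomology of its wrapped Fukaya
category. We give a short proof, over any field, that uses no Floer theory on
the product, no quilts and no homotopy units. There are two steps:
(1) a degeneration of annuli extends the composite of the two maps to a natural
transformation from Hochschild homology to Hochschild cohomology with arbitrary
coefficients, and (2) any such transformation whose image contains the unit is
invertible. Smoothness and Calabi-Yau duality follow at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{Ko} predicted that the closed-string invariants of a symplectic
manifold can be recovered from its Fukaya category by taking Hochschild
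cohomology. For a {\bf Liouville manifold} $M$ of dimension $2n$, the
closed-string invariant is {\bf symplectic cohomology} $SH^*(M)$, and the
category is the {\bf wrapped Fukaya category} $\w$ of a finite collection of
exact Lagrangians. They are linked by the open-closed map of Abouzaid \cite{Ab}
and the closed-open map of Seidel \cite{Se1}:
\begin{equation}\label{maps}
  \HH_{*-n}(\w)\stackrel{\oc}{\lra} SH^*(M)\stackrel{\co}{\lra}\HH^*(\w).
\end{equation}
These can only be invertible if the collection is large enough. The appropriate
condition comes from \cite{Ab}.

\begin{defn}
A collection of Lagrangians is {\bf essential} if $1\in SH^0(M)$ lies in the
image of its open-closed map. If such a collection exists, $M$ is
{\bf non-degenerate}.
\end{defn}

Any collection containing an essential one is essential. When $M$ is
non-degenerate, $\w$ denotes the category of any essential collection. Our
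purpose is to give a short proof of the following result.

\begin{thm}[Ganatra {\cite[Theorem 1.1]{Ga1}}]\label{main}
For non-degenerate $M$, both maps in \eqref{maps} are isomorphisms. The map
$\co$ respects the ring structures, and $\oc$ respects the module structures.
\end{thm}

The proof in \cite{Ga1} constructs a wrapped category of $M^-\times M$, and a
functor from it to bimodules by counting quilted strips. It then uses geometric
homotopy units and a shuffle product to show that product Lagrangians
split-generate the diagonal. The Cardy condition is applied at the very end. We
show that the Cardy condition suffices on its own, once it is read as a
statement about coefficients.

\begin{thm}[Cardy condition with coefficients]\label{cardy}
For any $M$ and any collection of Lagrangians there are maps
\[
  \Phi_B:\HH_{*-n}(\w,B)\lra\HH^*(\w,B),
\]
natural in the bimodule $B$, such that $\Phi_B=\co\circ\oc$ when $B$ is the
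diagonal bimodule.
\end{thm}

The resolution of the diagonal is replaced by a piece of algebra whose proof
takes a dozen lines. Recall that an $A_\infty$ category $\cc$ is {\bf smooth}
if its diagonal bimodule $\cc_\Delta$ is perfect. We write $\cc^!$ for the
bimodule dual of $\cc_\Delta$.

\begin{thm}[Criterion for duality]\label{criterion}
Let $\cc$ be a cohomologically unital $A_\infty$ category, and let
$\Phi_B:\HH_{*-n}(\cc,B)\to\HH^*(\cc,B)$ be natural in $B$. Suppose that
$1\in\HH^0(\cc)$ is in the image of $\Phi_{\cc_\Delta}$. Then $\cc$ is smooth,
$\cc_\Delta\simeq\cc^![n]$, and every $\Phi_B$ is an isomorphism.
\end{thm}

The compatibilities in Theorem \ref{main} need no non-degeneracy. Their precise
form is as follows.

\begin{prop}\label{compat}
The map $\co$ is a unital ring homomorphism, and for $\xi\in SH^*(M)$ and
$\alpha\in\HH_*(\w)$,
\begin{equation}\label{module}
  \oc(\co(\xi)\cap\alpha)=(-1)^{n|\xi|}\,\xi\cdot\oc(\alpha).
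\end{equation}
\end{prop}

For an essential collection, these three statements show that $\co\circ\oc$ is
bijective and $\oc$ is onto, which is Theorem \ref{main}. They also recover the
smoothness and duality of \cite[Theorems 1.2 and 1.3]{Ga1}.

\begin{cor}\label{cy}
For non-degenerate $M$, the category $\w$ is smooth, $\w_\Delta\simeq\w^![n]$,
and $\Phi_B$ is an isomorphism for every bimodule $B$.
\end{cor}

Several ingredients have earlier sources. Discs with two outputs and the
degeneration of annuli come from Abouzaid \cite{Ab}, who treats the length zero
component of $\co\circ\oc$. Theorem \ref{cardy} is a variant of Ganatra's
extension of that result \cite[Theorem 1.4]{Ga1}, arranged so that only the
ordinary Hochschild complexes appear. Proposition \ref{compat} is due to Ganatra
and, independently, to Ritter and Smith \cite{RS}. We reprove it, and use it for
surjectivity exactly as in \cite{Ga1}.

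The copairings of Section \ref{copairings}, and the formula for $\Phi_B$ with
diagonal coefficients, appear in work of Kontsevich, Takeda and Vlassopoulos
\cite{KTV}. Their Proposition 2 is the closest precedent for Theorem
\ref{criterion}. It says that, for a category already known to be smooth, a
one-sided inverse to a Hochschild class is two-sided. The second step of our
proof begins with their dualization, and replaces their diagram calculation by
the commutativity of $\HH^0$. Ganatra has given a second, short proof of
smoothness in \cite[Appendix A]{Ga2}, and we claim no novelty for that step. Our
contribution is to obtain the isomorphism theorem itself in this way. We do not
recover the results of \cite{Ga1} about $M^-\times M$.

For closed symplectic manifolds the analogue of Theorem \ref{main} is treated in
\cite{GPS,AFOOO} using Poincar\'e duality, which wrapped Floer theory lacks.
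Weinstein manifolds are non-degenerate by \cite{CDGG}, where Theorem \ref{main}
is then quoted to obtain the isomorphisms.

\subsection{Contents of paper}
Section \ref{algebra} contains all of the algebra. It proves Theorem
\ref{criterion} and builds a natural transformation from a copairing. Section
\ref{operations} proves one lemma, which says that two degenerations of the same
surface give homotopic operations. Section \ref{openclosed} applies it to discs,
proving Proposition \ref{compat}. Section \ref{cardysection} applies it to an
annulus, proving Theorems \ref{cardy} and \ref{main}. Appendix \ref{compactness}
proves the a priori bounds, and Appendix \ref{signs} determines the signs.

We quote no result from \cite{Ga1}. We take as known the standard homological
algebra listed in Section \ref{hochschild}, the local analysis of Floer's
equation, and the fact that $SH^*(M)$ and the cohomology of $\w$ have their
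usual products and units.

\subsection*{Conventions}
The ground field $\K$ is arbitrary, and categories have finitely many objects.
All complexes, including Hochschild chains, are graded cohomologically. A
formula stands for the indicated composite of maps and permutations of tensor
factors, evaluated with Koszul signs. A chain map and the map it induces on
homology have the same name.

\section{Algebraic preliminaries}\label{algebra}

\subsection{Categories and bimodules}
Let $\cc$ be a cohomologically unital $A_\infty$ category. Put
$V(X,Y)=\hom(X,Y)[1]$, and let $V$ be the sum of these spaces. A {\bf word} from
$X_0$ to $X_k$ is a tensor $v_1\cdots v_k$ with $v_i\in V(X_{i-1},X_i)$. There is
an empty word at each object, and $T$ denotes the span of all words.
Superscripts indicate a sum over all ways of cutting a word into consecutive,
possibly empty, subwords, as in $x=x^1x^2x^3$. The $A_\infty$ structure is a map
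$\mu:T\to V$ of degree one, zero on empty words, with
\[
  \mu\circ\hat\mu=0,\qquad \hat\mu(x)=\sum x^1\mu(x^2)x^3 .
\]

A {\bf bimodule} consists of graded spaces $B(X,Y)$ and a degree one map
$\mu_B:T\otimes B\otimes T\to B$ satisfying the same equation on composable
words with one letter from $B$. All bimodules are cohomologically unital. The
pair $(V,\mu)$ is a bimodule, and $\cc_\Delta=V[-1]$. Bimodules form a dg
category with cones, whose morphisms are maps $T\otimes B\otimes T\to B'$; see
\cite[\S 2]{Se3}. A closed morphism is {\bf strict} if it vanishes unless both
words are empty. Let $\dd$ be the homotopy category of bimodules.
Quasi-isomorphisms are invertible in $\dd$.

\subsection{Hochschild invariants}\label{hochschild}
The complex $\CC_*(B)$ is spanned by cyclically composable tensors $b\,a$, with
$b\in B$ and $a\in T$. The complex $\CC^*(B)$ consists of maps $\phi:T\to B$
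preserving the first and last objects. The differentials are
\begin{align*}
  d(b\,a)&=\sum\mu_B(a^3\,b\,a^1)\,a^2+b\,\hat\mu(a),\\
  (d\phi)(x)&=\sum\mu_B(x^1\phi(x^2)x^3)-(-1)^{|\phi|}\phi(\hat\mu x).
\end{align*}
The homology groups $\HH_*(\cc,B)$ and $\HH^*(\cc,B)$ are functors on $\dd$. We
omit $B$ when it is $\cc_\Delta$. A family of maps between these groups is
{\bf natural} if it commutes with the morphisms of $\dd$, and commutes with
shifts up to sign.

A cocycle $\phi\in\CC^*(B)$ gives a closed morphism $\Psi(\phi):V\to B$ by
$x\,v\,y\mapsto\sum\mu_B(x^1\phi(x^2)x^3\,v\,y)$. For $B=V$, the maps induced by
$\Psi(\phi)$ are the cup and cap products, in shifted form:
\begin{equation}\label{products}
\begin{split}
  (\phi\cup\phi')(x)&=\sum\mu(x^1\phi(x^2)x^3\phi'(x^4)x^5),\\
  \phi\cap(v\,a)&=\sum\mu(a^3\phi(a^4)a^5\,v\,a^1)\,a^2 .
\end{split}
\end{equation}

We use three standard facts. The first two come from replacing $\cc$ by a dg
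category and using the bar resolution; see \cite{LH}, \cite[\S 2]{Se2} and
\cite[\S 2]{RS}.
\begin{enumerate}
\item[(S1)] There are a unital dg algebra $A$ and an equivalence
  $\dd\simeq D(A^e)$, where $A^e=A\otimes A^{op}$. It takes $\cc_\Delta$ to $A$,
  and identifies $\HH_*(\cc,B)$ with $H^*(A\otimes^{\mathbb L}_{A^e}B)$.
\item[(S2)] The map $\Psi$ identifies $\HH^k(\cc,B)$ naturally with
  $\Hom_\dd(\cc_\Delta,B[k])$, and the cup product with composition. The ring
  $\HH^0(\cc)$ is commutative \cite{Ge}.
\item[(S3)] An object $P$ of $D(A^e)$ is perfect if and only if $\Hom(P,-)$
  commutes with direct sums \cite[\S 5.3]{Ke}. Put
  $P^!=\mathrm{RHom}_{A^e}(P,A^e)$. For perfect $P$, the canonical maps
  $P\to P^{!!}$ and $P\otimes^{\mathbb L}_{A^e}B\to\mathrm{RHom}_{A^e}(P^!,B)$
  are quasi-isomorphisms, as they are for $P=A^e$.
\end{enumerate}

\subsection{The criterion for duality}

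\begin{proof}[Proof of Theorem \ref{criterion}]
Since $B$ may be shifted, it suffices to work in degree zero. By (S1) and (S2),
$\Phi$ is then a natural transformation from
\[
  F(B)=H^{-n}(A\otimes^{\mathbb L}_{A^e}B)\qquad\text{to}\qquad G(B)=\Hom(A,B),
\]
and $\Phi(\sigma)=\id_A$ for some $\sigma\in F(A)$.

{\it Step 1: smoothness.} For any $f:A\to B$, naturality gives
$\Phi(f_*\sigma)=f\circ\Phi(\sigma)=f$. So the functor $G$ is a retract of $F$.
As $F$ commutes with direct sums, so does $G$. By (S3), $A$ is perfect.

{\it Step 2: invertibility.} Put $Y=A^![n]$, so that $F=\Hom(Y,-)$ by (S3). Then
$\sigma$ is a morphism $p:Y\to A$. By the Yoneda lemma, $\Phi$ is precomposition
with a morphism $i:A\to Y$, and the hypothesis says that $pi=\id_A$.

The contravariant functor $B\mapsto B^![n]$ exchanges $A$ and $Y$. It therefore
turns $i$ and $p$ into morphisms $q:A\to Y$ and $j:Y\to A$ with $qj=\id_Y$. Now
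$ji$ and $pq$ are endomorphisms of $A$, so they commute by (S2). Hence
\[
  ip=q(ji)(pq)j=q(pq)(ji)j=q(pi)j=\id_Y .
\]
Thus $i$ is an isomorphism, and so is $\Phi$.
\end{proof}

\subsection{Copairings}\label{copairings}
Our natural transformation will come from the following structure, which is a
closed Hochschild cochain with two outputs in the language of \cite{KTV}.

\begin{defn}
A {\bf copairing} of dimension $n$ on $\cc$ is a linear map $c$ of degree $n-2$
that assigns to a word $x$ from $X_0$ to $X_1$ and a word $a$ from $Y_0$ to $Y_1$
an element
\[
  c(x;a)=\sum c'(x;a)\otimes c''(x;a)\in V(X_0,Y_1)\otimes_\K V(Y_0,X_1),
\]
and satisfies
\begin{equation}\label{closed}
\begin{split}
  &\sum\mu\big(x^1\,c'(x^2;a^1)\,a^2\big)\otimes c''(x^2;a^1)
   +\sum c'(x^1;a^2)\otimes\mu\big(a^1\,c''(x^1;a^2)\,x^2\big)\\
  &\qquad=(-1)^n\big(c(\hat\mu x;a)+c(x;\hat\mu a)\big).
\end{split}
\end{equation}
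\end{defn}

\begin{prop}\label{natural}
For a copairing $c$, the formula
\begin{equation}\label{phi}
  \Phi_B(b\,a)(x)=\sum\mu_B\big(x^1\,\mu_B(x^2\,c'\,a^4\,b\,a^1)\,a^2\,c''\,x^4\big),
  \qquad c'\otimes c''=c(x^3;a^3),
\end{equation}
defines a chain map $\CC_*(B)\to\CC^*(B)$ of degree $n$. The induced maps on
homology are natural in $B$.
\end{prop}

\begin{proof}
Consider the bar tensor product $V\otimes_\cc B\otimes_\cc V$. It is spanned by
words $\underline v\,y\,\underline b\,y'\,\underline v'$ with three distinguished
letters. Its structure maps apply $\mu$ or $\mu_B$ to a string containing at
most one of them. Define
\[
  \Gamma:\CC_*(B)\lra\CC^*(V\otimes_\cc B\otimes_\cc V),\qquad
  \Gamma(b\,a)(x)=\sum\underline{c'(x;a^2)}\,a^3\,\underline b\,a^1\,
  \underline{c''(x;a^2)} .
\]
In $d(\Gamma(b\,a))(x)$, take the terms where $\mu$ acts within $x$, or on a
string containing $c'$ or $c''$. By \eqref{closed}, their sum is $(-1)^n$ times
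the terms of $\Gamma(d(b\,a))(x)$ in which the result of $\mu$ is fed into $c$.
In the remaining terms, $\mu$ or $\mu_B$ acts within $a^3\,b\,a^1$. Commuting it
with $c$ gives $(-1)^n$ times the other terms of $\Gamma(d(b\,a))(x)$. So
$d\Gamma=(-1)^n\Gamma d$.

Applying $\mu_B$ to an entire word defines morphisms
$\epsilon_L:V\otimes_\cc B\to B$ and $\epsilon_R:B\otimes_\cc V\to B$ of degree
one. They are closed by the bimodule equation. Formula \eqref{phi} is
$(\epsilon_R\circ(\epsilon_L\otimes\id))_*\circ\Gamma$, so it is a chain map of
degree $n$.

The formula commutes with strict morphisms, and with shifts up to sign. Given
any closed morphism $f:B\to B'$ of degree zero, let $Z$ be the cone of
$(\id,-f):B\to B\oplus B'$. The inclusions $\iota:B\to Z$ and $\iota':B'\to Z$
are strict, $\iota'$ is a quasi-isomorphism, and $\iota'f$ is homotopic to
$\iota$. Thus $f=(\iota')^{-1}\iota$ in $\dd$, and $\Phi$ commutes with $f_*$ on
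homology.
\end{proof}

\section{Moduli spaces and Floer-theoretic operations}\label{operations}

\subsection{Floer data}
Let $(M,\theta)$ be a Liouville manifold, let $r\geq1$ be the coordinate on its
conical end, and let $\psi^w$ be the Liouville flow for time $\log w$. The
objects of $\w$ are properly embedded exact Lagrangians, conical at infinity,
with gradings and spin structures. As in \cite{Ab,Ga1}, fix a Hamiltonian $H$
equal to $r^2$ at infinity, and assume that its chords and all Reeb orbits are
non-degenerate. The chords generate the complexes
$\hom(L_0,L_1)=CW^*(L_0,L_1)$. The periodic orbits of a small time-dependent
perturbation of $H$ generate the complex $CH^*(M)$ that computes $SH^*(M)$.

A {\bf Floer datum} on a punctured surface specifies an inhomogeneous
Cauchy-Riemann equation. On each end this is the pullback of Floer's equation by
some $\psi^w$, and $w$ is the {\bf weight} of the end. Data that differ by an
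overall rescaling are identified. The full definition is in Appendix
\ref{compactness}. Only the following two properties are used, so our argument
applies equally to the Floer data of \cite{Ga1}.
\begin{enumerate}
\item[(F1)] On connected surfaces with at least one output, Floer data exist,
  and extend from boundary strata over families. The weights are subject only to
  a convex condition, which holds whenever the outputs have greater total weight
  than the inputs. Two ends can be glued when their weights agree.
\item[(F2)] Take a compact family of possibly nodal surfaces, stratified by
  manifolds, with data that are compatible with gluing. If the data are generic,
  relative to regular data already fixed on boundary strata, then all solutions
  are regular. For given inputs there are finitely many rigid solutions. The
  one-dimensional spaces of solutions are compactified by the rigid solutions
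  over codimension one strata, and by rigid solutions with a rigid Floer
  trajectory attached at an end.
\end{enumerate}
Property (F2) is the usual transversality, compactness and gluing theory in an
exact manifold (see \cite{FHS}, \cite[\S 9]{Se2} and \cite[\S\S 3--6]{Ab}),
combined with the a priori bounds of Lemma \ref{bounds}. Applied to the spaces
$\overline{\mathcal R}^d$ of discs with $d$ inputs and one output, it defines
$\mu$. We fix those data from now on.

\subsection{Frames}

\begin{defn}
A {\bf frame} is a compact connected Riemann surface of genus zero, possibly
with boundary, with finitely many boundary and interior punctures. Each puncture
is an input or an output, and the interior ones carry asymptotic markers. There
must be at least one output, and a puncture on every boundary circle.

A {\bf nodal frame} is a finite set of frames in which some outputs are attached
to inputs of the same kind. The resulting graph must be connected and have no
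directed cycle, and smoothing the nodes must give a frame.
\end{defn}

Two frames or nodal frames have the same {\bf type} if their smoothings are
related by an orientation-preserving diffeomorphism that matches the labeled
punctures. Frames of the same type can be joined by a path, because complex
structures and markers form a connected space.

A {\bf spectator} on a frame $S$ is an additional boundary input. Prescribe the
number of spectators on each boundary arc by a vector $\kk$ with sum $k$. Their
positions form a product of open simplices, of dimension $k$. We do not divide
by automorphisms of $S$. To compactify, fix enough auxiliary interior points to
make every component of $S$ stable. Let $\Qbar_\kk(S)$ be the subset of the
Deligne-Mumford space of bordered surfaces \cite{Liu} consisting of those that
reduce to $S$ when the spectators are forgotten. This also makes sense for nodal
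$S$.

A point of $\Qbar_\kk(S)$ is a copy of $S$ with some {\bf extra discs}. These
form when spectators meet each other, a boundary puncture, or a boundary node.
Each extra disc has exactly one output, and lowers the dimension of the stratum
by one.

For a frame $S$, choose Floer data on $\Qbar_\kk(S)$ by induction on $k$. We
require them to be {\bf consistent}: extra discs carry the data defining $\mu$,
and the remaining surface carries the datum already chosen for fewer spectators.
Counting rigid solutions defines an operation $\Op_S$. It takes an element of
$V$ at each boundary input of $S$, an element of $CH^*(M)$ at each interior
input, and a word on each boundary arc. Its value has one factor $V$ or
$CH^*(M)$ for each output.

For a nodal frame $N$, define $\Op_N$ to be the composite of the operations of
its components. An arc of the smoothing is a union of arcs of components, and we
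sum over all ways of cutting its word among them.

\subsection{Homotopies between operations}
For a map $P$ with the same source and target as $\Op_S$, put
\begin{equation}\label{boundary}
  \partial P=\mu_{out}\circ P-(-1)^{|P|}P\circ\mu_{in}.
\end{equation}
The term $P\circ\mu_{in}$ sums over all ways of first applying $\mu$ to a string
of consecutive boundary inputs, at most one of which is a puncture of $S$. The
term $\mu_{out}\circ P$ sums over all ways of withholding from $P$ some
spectators adjacent to a boundary output, and then applying $\mu$ to them and
that output. At interior punctures, both terms apply the differential of
$CH^*(M)$.

\begin{lem}\label{homotopy}
\textup{(a)} For every frame $S$ we have $\partial\Op_S=0$.

\textup{(b)} If $N_0$ and $N_1$ are frames or nodal frames of the same type, then
$\Op_{N_1}-\eta\,\Op_{N_0}=\partial P$ for some map $P$ and a constant
$\eta=\pm1$.
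\end{lem}

\begin{proof}
(a) The codimension one strata of $\Qbar_\kk(S)$ are those with one extra disc.
By (F2), these strata and the breaking of trajectories give exactly the terms of
\eqref{boundary}. The signs are those of Lemma \ref{bubblesign}.

(b) {\it Step 1: matching the weights} (compare \cite[\S 6]{Ab}). Let $N$ be
nodal. The data on its components define {\bf product data} on $\Qbar_\kk(N)$,
and the corresponding count is $\Op_N$. Call a datum {\bf gluable} if the
components can be rescaled so that the weights agree at every node. This is
automatic when the graph of $N$ is a tree. In general the condition on the
weights is convex. It can be met by choosing weights in the order given by the
graph, since there is no directed cycle. So gluable data exist and extend as in
(F1).

By induction on $k$, choose gluable data on $\Qbar_\kk(N)$ and a homotopy from
them to the product data. Impose consistency at all extra discs except those
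inserted in a node of $N$. Consider the one-dimensional spaces of solutions over
this homotopy. A configuration with a disc or a trajectory inserted in a node
occurs as an end twice. It breaks off once at the output of one component, and
once at the input of the next. These two ends cancel by Lemma \ref{bubblesign}.
The other ends show that the counts for gluable data and for product data differ
by a term $\partial P$. We may therefore use gluable data on $N_0$ and $N_1$.

{\it Step 2: moving the frame.} Join $N_0$ to $N_1$ by a path $N_\tau$,
$\tau\in[0,1]$, of surfaces that are frames for $0<\tau<1$. Near a nodal
endpoint, let $N_\tau$ be obtained by gluing all nodes with a common neck length
that tends to infinity. Carry the auxiliary points along the path. The space
\[
  \bigcup_{\tau\in[0,1]}\{\tau\}\times\Qbar_\kk(N_\tau)
\]
is compact, of dimension $k+1$. A stratum with $m$ extra discs has codimension
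$m$ if $0<\tau<1$, and codimension $m+1$ if $\tau\in\{0,1\}$.

Extend the gluable data at the endpoints to generic consistent data on this
space, by induction on $k$, using the gluing charts of the ambient
Deligne-Mumford space. Spaces of solutions of dimension at most one then avoid
all strata of codimension two or more. Let $P$ count the rigid solutions. The
strata with one extra disc and $0<\tau<1$, together with broken trajectories,
contribute $\partial P$. The only other codimension one strata lie over
$\tau=0,1$ and have no extra disc. They contribute the counts for $N_0$ and
$N_1$. By Lemma \ref{gluingsign}, each count appears with a sign that is
independent of $\kk$ and of the inputs.
\end{proof}

\section{Open-closed maps}\label{openclosed}

\subsection{The basic frames}
The structures in Theorem \ref{main} are, by their definitions, the operations
of the following frames. We suppress the shift between $V$ and $\w_\Delta$.
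\begin{center}
\begin{tabular}{lll}
frame & surface & operation\\ \hline
$S_{1}$ & sphere with one output & the unit of $SH^*(M)$\\
$S_{pr}$ & sphere with two inputs and one output & the product on $SH^*(M)$\\
$S_{e}$ & disc with one boundary output & on empty words, the units $e_L$\\
$S_{\mu}$ & disc with two boundary inputs, one boundary output & $\pm\mu$\\
$S_{\oc}$ & disc with one boundary input, one interior output & $\oc$\\
$S_{\co}$ & disc with one interior input, one boundary output & $\co$
\end{tabular}
\end{center}
For the first three rows see \cite{Ri}. In the last two, the marker points
towards the boundary puncture, and Lemma \ref{homotopy}(a) says that $\oc$ and
$\co$ are chain maps. In the fourth, $\Qbar_\kk(S_\mu)$ is
$\overline{\mathcal R}^{k+2}$ with two distinguished inputs, and we give it the
data defining $\mu$. The sign there is constant; see Appendix \ref{signs}.

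\subsection{Ring and module structures}

\begin{proof}[Proof of Proposition \ref{compat}]
We apply Lemma \ref{homotopy}(b) three times.

{\it The unit.} Attaching $S_1$ to $S_{\co}$ gives a nodal frame of the same type
as $S_e$. So the length zero component of $\co(1)$ is $\pm e_L$ in cohomology.
The overall sign of $\co$ is normalized, as usual, to make it $e_L$. Then
$\Psi(\co(1))$ is a quasi-isomorphism, so $\co(1)$ is invertible by (S2).

{\it The product.} Attach $S_{pr}$ to $S_{\co}$, or attach two copies of
$S_{\co}$ to the inputs of $S_\mu$. Either way, the smoothing is a disc with two
interior inputs and one boundary output. Comparing with \eqref{products} gives
\[
  \co(\xi\cdot\zeta)=\eta\;\co(\xi)\cup\co(\zeta)
\]
for a constant sign $\eta$. Taking $\xi=\zeta=1$ and using invertibility gives
$\co(1)=\eta\cdot1$. The length zero components now show that $\eta=1$ in $\K$,
unless all the $e_L$ vanish. In that case the Hochschild groups are zero and
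there is nothing to prove.

{\it The module structure.} Attach $S_{\oc}$ to the second input of $S_{pr}$.
Alternatively, attach $S_{\co}$ to the first input of $S_\mu$, and $S_\mu$ to
$S_{\oc}$. Either way, the smoothing is a disc with one interior input, one
boundary input and one interior output. By \eqref{products}, this proves
\eqref{module} up to a constant sign. Taking $\xi=1$ shows that the sign is as
stated, unless $\oc=0$, in which case both sides vanish.
\end{proof}

\section{The Cardy condition}\label{cardysection}

\subsection{The geometric copairing}
Let $S_c$ be the unit disc with boundary outputs at $\pm1$ and no other
punctures. It has two boundary arcs, so $c=\Op_{S_c}$ takes two words and has
values in $V\otimes V$. By Appendix \ref{signs} its degree is $n-2$. The equation
$\partial c=0$ of Lemma \ref{homotopy}(a) is \eqref{closed}. Thus $c$ is a
copairing on $\w$, and Proposition \ref{natural} provides natural maps $\Phi_B$.

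\subsection{Two degenerations of an annulus}

\begin{proof}[Proof of Theorem \ref{cardy}]
Build a nodal frame $N_0$ from $S_c$ and two copies $S_\mu'$, $S_\mu''$ of
$S_\mu$, as in Figure \ref{figure}. Attach the output $c'$ of $S_c$ to the first
input of $S_\mu'$. Attach the output of $S_\mu'$ to the first input of $S_\mu''$,
and the output $c''$ of $S_c$ to the second input of $S_\mu''$. One input $v$ and
one output remain.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
    disc/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
  \node[disc] (C) at (0,-1.9) {$S_c$};
  \node[disc] (D1) at (-2.2,0) {$S_\mu'$};
  \node[disc] (D2) at (0,1.9) {$S_\mu''$};
  \node (v) at (0,0) {$v$};
  \draw[->] (C) to[out=180,in=-90] node[below left] {$c'$} (D1);
  \draw[->] (D1) to[out=90,in=180] (D2);
  \draw[->] (C) to[out=0,in=0,looseness=1.5] node[right] {$c''$} (D2);
  \draw[->] (v) -- (D1);
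  \draw[->] (D2) -- (0,3);
  \node at (-0.65,2.5) {$x^1$};  \node at (-3,0) {$x^2$};
  \node at (0,-2.65) {$x^3$};    \node at (0.65,2.5) {$x^4$};
  \node at (-1.5,0.5) {$a^1$};   \node at (0,1.15) {$a^2$};
  \node at (0,-1.15) {$a^3$};    \node at (-1.5,-0.5) {$a^4$};
\end{tikzpicture}
\caption{The nodal frame $N_0$, with the words carried by its eight boundary
arcs. Thickening the graph gives its smoothing.}\label{figure}
\end{figure}

The smoothing is an annulus. One boundary circle carries the output, followed by
$x^1,\dots,x^4$. The other carries the input, followed by $a^1,\dots,a^4$.
Composing the three operations gives
\[
  \Op_{N_0}(v\,a)(x)
  =\pm\sum\mu\big(x^1\,\mu(x^2\,c'\,a^4\,v\,a^1)\,a^2\,c''\,x^4\big)
  =\pm\Phi_V(v\,a)(x),
\]
with a constant sign.

Let $N_1$ be obtained by attaching the output of $S_{\oc}$ to the input of
$S_{\co}$, so that $\Op_{N_1}=\co\circ\oc$. Its smoothing is also an annulus with
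an input on one circle and an output on the other. For this type, $\partial$ is
the differential on maps $\CC_*(V)\to\CC^*(V)$. By Lemma \ref{homotopy}(b),
$\co\circ\oc$ is therefore chain homotopic to $\pm\Phi_{\w_\Delta}$. Replace $c$
by $-c$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cy}]
Choose $\sigma\in\HH_{-n}(\w)$ with $\oc(\sigma)=1$. By Theorem \ref{cardy} and
Proposition \ref{compat},
\[
  \Phi_{\w_\Delta}(\sigma)=\co(\oc(\sigma))=1 .
\]
So Theorem \ref{criterion} applies. It gives Corollary \ref{cy}, and in
particular shows that $\co\circ\oc$ is bijective. Hence $\oc$ is injective. By
\eqref{module}, $\oc(\co(\xi)\cap\sigma)=\pm\xi$ for every homogeneous $\xi$, so
$\oc$ is also surjective. It follows that $\oc$ and $\co$ are both isomorphisms.
The compatibilities are Proposition \ref{compat}.
\end{proof}

\appendix

\section{Floer data and compactness}\label{compactness}

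Put $\omega=d\theta$ and $\omega(\cdot,X_H)=dH$. At infinity we then have
$\theta(X_H)=2r^2$ and $dr(X_H)=0$. We measure sets of levels $r$ using $dr/r$,
which is invariant under rescaling.

The periodic orbits of $H$ at infinity occupy a discrete set of levels. Choose a
closed neighborhood $\Lambda$ of this set that has {\it finite measure}. Let the
perturbation $h_t\geq0$ defining $CH^*(M)$ be supported over $\Lambda$ at
infinity, with $h_t$ and $\theta(X_{h_t})$ bounded. For a generic such choice,
all orbits of $H+h_t$ are non-degenerate. The point of this choice is that
finitely many rescalings of $h_t$ always vanish near a common level. The
integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS} can
then be applied there.

For a function $G$ on $M$ write $G^w=w^{-1}G\circ\psi^w$. Thus $H^w=wr^2$ at
infinity.

\begin{defn}
A {\bf Floer datum} on $S$ consists of weighted strip-like and cylindrical ends,
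a function $\rho:\partial S\to(0,\infty)$, an $S$-dependent compatible almost
complex structure $J$, and a one-form $K$ on $S$ with values in $C^\infty(M)$
that restricts to zero on $\partial S$. We require the following.
\begin{enumerate}
\item[(i)] Far out on an end of weight $w$, we have $\rho=w$ and
  $J=(\psi^w)^*J_t$, where $J_t$ defines the Floer differential. There
  $K=H^w\,dt$ on a strip, and $K=(H+h_t)^w\,dt$ on a cylinder.
\item[(ii)] Outside a compact subset of $M$, the form $\theta\circ J$ is a
  positive multiple of $dr$, and $K=r^2\gamma+\kappa$ with $\gamma\in\Omega^1(S)$
  and $d\gamma\leq0$. The term $\kappa$ is supported in finitely many disjoint
  cylinders in the interior of $S$. On each of them, for some positive constants
  $w$ and $C$,
  \[
    \gamma=\nu(s)\,dt,\qquad\kappa=\beta(s)\,h_t^w\,dt,\qquad|\beta'|\leq-C\nu'.
  \]
\end{enumerate}
The equation is $(du-X_K)^{0,1}=0$, with $\psi^{\rho(z)}(u(z))\in L$ along an arc
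labeled $L$.
\end{defn}

This class is preserved by rescaling and by gluing. By Stokes' theorem, a
suitable $\gamma$ exists whenever the outputs have greater total weight than the
inputs. For fixed cylinders, the conditions on the weights, $\gamma$ and $\beta$
are convex, and the other choices lie in contractible spaces. A finite cylinder
can be discarded after scaling its $\beta$ to zero. This gives (F1). In a compact
family, we take the compact subset, the constant $C$ and the number of cylinders
to be uniformly bounded, and the data to have the form (i) on long necks.

\begin{lem}\label{bounds}
Fix a compact family of Floer data, and fix the inputs. Then only finitely many
outputs admit solutions. These solutions have bounded energy and lie in a fixed
compact subset of $M$.
\end{lem}

\begin{proof}
We may treat one component at a time. Let $\Omega$ be the curvature of $K$. For
$\Sigma\subset S$, the energy identity reads
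\begin{equation}\label{energy}
  0\leq\tfrac12\int_\Sigma|du-X_K|^2
  =\int_\Sigma d\big(u^*\theta-K(u)\big)+\int_\Sigma\Omega(u).
\end{equation}
The form $\Omega$ vanishes where (i) holds. At infinity it equals
$(\nu'r^2+\beta'h_t^w)\,ds\wedge dt$ on the cylinders, and $r^2d\gamma$
elsewhere. So $\Omega\leq0$ for large $r$, and $\int_S\Omega(u)$ is uniformly
bounded above.

Along $\partial S$ we have $u^*\theta=\rho^{-1}d(f_L(\psi^\rho u))$, where $f_L$
is a primitive of $\theta|_L$. As $f_L$ is bounded, integration by parts bounds
$\int_{\partial S}u^*\theta$. Hence the energy of $u$ is at most
\[
  \sum_{\text{outputs}}\mathcal A(y)-\sum_{\text{inputs}}\mathcal A(y)
  +\text{constant},\qquad \mathcal A(y)=\int\big(K(y)-y^*\theta\big).
\]
For a chord or orbit at infinity on an end of weight $w$, we have
$\mathcal A(y)=-w\int r^2\,dt+O(1)$. So actions are bounded above, and only
finitely many exceed any given number. This proves the claims about outputs and
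energy.

Choose $R_0$ beyond all the asymptotic chords and orbits, and so large that (ii)
holds and $\Omega\leq0$ for $r\geq R_0$. The term $\kappa$ is supported over a
bounded number of rescaled copies of $\Lambda$. Their total measure is at most
some constant $m$. By Sard's theorem, there is a level $R\in[R_0,e^{m+1}R_0]$
near which $\kappa$ vanishes, and which is a regular value of $r\circ u$ and of
its restriction to $\partial S$.

Suppose that $\Sigma=\{r\circ u\geq R\}$ is non-empty. It is compact, and since
$S$ is connected, the part $\partial_R\Sigma$ of its boundary at level $R$ is
non-empty. On the rest of its boundary, $u^*\theta$, $K$ and $\gamma$ vanish. So
\eqref{energy} gives
\[
  0\leq\int_{\partial_R\Sigma}(u^*\theta-R^2\gamma)
  =\int_{\partial_R\Sigma}\theta(du-X_K)+R^2\int_\Sigma d\gamma
  \leq\int_{\partial_R\Sigma}\theta(du-X_K).
\]
Write $\theta\circ J=f\,dr$ with $f>0$. Floer's equation turns the last integrand
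into $-f\,d(r\circ u)\circ j$. This is strictly negative on positively oriented
tangent vectors, because $j$ rotates them into $\Sigma$. The contradiction shows
that $r\circ u<e^{m+1}R_0$.
\end{proof}

The proof is unchanged if the condition on $J$ is dropped on a further set of
levels of bounded measure. This leaves additional room for generic
perturbations.

\section{Orientations and signs}\label{signs}

This appendix is not needed in characteristic two. Otherwise we follow the
convention of \cite[Appendix B]{Ga1} and define orientation lines using a
trivialization of $\Lambda^n_{\mathbb C}TM$. Each Lagrangian is oriented by its
grading. No overall sign has to be computed, only shown to be constant.

\subsection{Determinant lines}
A chord or orbit $y$ has a {\bf cap} $D_y$, which is a Cauchy-Riemann operator on
a half-plane or plane with one output. The lines $o_y=\det D_y$ generate the
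Floer complexes. Gluing of determinant lines is associative and obeys the Koszul
rule; see \cite{FH} and \cite[\S 11]{Se2}.

We recall the orientation isomorphism for the linearized operator $D_u$ of a
solution (\cite[Proposition 11.13]{Se2}, \cite[Appendix C]{Ab}). Glue caps to all
the inputs. Because the boundary conditions are graded, the result can be
deformed to the standard operator with values in $(\mathbb C^n,\R^n)$ on the
compactified surface $\hat S$, with the caps of the outputs attached. Multiply by
$-1$ for each boundary circle on which the resulting spin structure is
non-trivial. This gives an isomorphism, independent of the deformation,
\begin{equation}\label{orientation}
  \det D_u\otimes o_{in}\cong\delta_S\otimes o_{out}.
\end{equation}
Here $\delta_S$ is the determinant line of the standard operator on sections that
vanish at the outputs. It does not involve the inputs or the spectators, and we
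orient it once for each type of frame. With $p$ boundary outputs and $q$ interior
outputs, its degree is $n(\chi(\hat S)-p-2q)$. For a disc whose only output is on
the boundary, this operator is invertible and $\delta_S$ is canonically trivial.

\begin{lem}\label{gluingsign}
For a nodal frame, the composite of the isomorphisms \eqref{orientation} of the
components agrees with that of the smoothing, up to a sign depending only on $n$
and the nodal frame. Gluing an extra disc introduces no sign.
\end{lem}

\begin{proof}
Carry out the deformations one component at a time, in the order given by the
graph. The cap produced at an output serves as the cap for the input attached to
it. Together these give a deformation of the glued operator. Trivialize the spin
structures at the nodes. The spin correction is then a product of signs over
boundary arcs, so it is unchanged when smoothing reconnects the arcs.

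The discrepancy is therefore the sign of the gluing isomorphism
$\bigotimes_i\delta_{S_i}\cong\delta_S$ for the standard operators. No chord,
orbit or spectator enters into it. An extra disc contributes an invertible
operator, and hence no sign.
\end{proof}

\subsection{Parameter spaces}
Let $\ell$ be a line in degree $-1$, so that $V=\ell\otimes CW^*$. Place the
orientation line $|\mathcal Q|$ of a parameter space in degree
$-\dim\mathcal Q$. At a rigid solution $\det D_u\cong|\mathcal Q|$, so
\eqref{orientation} is a map $|\mathcal Q|\otimes o_{in}\to o_{out}$ of degree
$-\deg\delta_S$.

For a frame or nodal frame, the positions of the spectators identify
$|\mathcal Q|$ with $\ell^{\otimes k}$. We pair each factor $\ell$ with the input
at that spectator. The boundary punctures of the frame do not move, and we give
each of them a formal factor $\ell$. This defines $\Op_S$ on copies of $V$,
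compatibly with composition up to a constant sign. For $S_c$ the line $\delta_S$
has degree $-n$ and there are two outputs, so $c$ has degree $n-2$.

For $\mu$, put the output at infinity in the upper half-plane. Dividing by
dilations and translations gives
\[
  \ell^{\otimes d}\cong\ell_{dil}\otimes\ell_{tr}\otimes|\mathcal R^d| .
\]
We pair $\ell_{tr}$ with the output, and $\ell_{dil}$ accounts for the degree one
of $\mu$. Floer trajectories are included by regarding their translations as
dilations of a half-plane or plane. This is the usual sign convention in
invariant form: separating the factors $\ell$ from inputs $y_1,\dots,y_d$
produces the familiar twist $(-1)^{\sum i|y_i|}$. Fixing two inputs identifies
their factors $\ell$ with $\ell_{dil}\otimes\ell_{tr}$, independently of the
other inputs. Hence $\Op_{S_\mu}=\pm\mu$ with a constant sign.

\begin{lem}\label{bubblesign}
Let $P$ be the count for one of the families in Lemma \ref{homotopy}. Orient
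boundaries with the outward normal first. Then an extra disc or trajectory at an
output contributes $\mu\circ P$, and one at an input contributes
$-(-1)^{|P|}P\circ\mu$.
\end{lem}

\begin{proof}
By Lemma \ref{gluingsign}, only the parameter spaces need to be compared. Near an
extra disc at an input, the colliding points have the form
$z+\varepsilon\zeta_i$, with $(\zeta_i)\in\mathcal R^d$. The translation
parameter $z$ is the position of the new input, and the dilation $\varepsilon$ is
the {\it inward} normal coordinate. If one of the points is a puncture of the
frame, then fixing it amounts to fixing $z$, and the same description applies.
Moving $\ell_{dil}$ past $P$ to the front gives the sign $-(-1)^{|P|}$.

At an output, use a half-plane coordinate with the output at infinity. The
escaping spectators have the form $\varepsilon^{-1}\zeta_i$, with the node fixed
at $\zeta=0$. This identifies the factor $\ell$ of the node with $\ell_{tr}$. The
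dilation $\varepsilon^{-1}$ is now the {\it outward} normal coordinate, and
$\ell_{dil}$ is already in front. So the sign is $+1$.

A Floer trajectory is glued in at scale $\varepsilon$ at an input and at scale
$\varepsilon^{-1}$ at an output, so it follows the same rule.
\end{proof}

\end{document}
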